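\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\infspec}{inf\,spec}

\begin{document}

\title[Divergence of the polaron mass]{An elementary proof of the divergence of the polaron mass at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof that the effective mass of the Fr\"ohlich polaron tends to infinity with the coupling constant. It uses neither the Pekar functional nor path integrals.
\end{abstract}


\maketitle

\section{Introduction and main result}

In Fr\"ohlich's model \cite{Fr}, an electron moving through a polar crystal carries a cloud of phonons with it, and is heavier as a result. Lieb and Seiringer \cite{LS} proved that its effective mass becomes infinite as the coupling constant $\alpha$ tends to infinity. Much sharper results have since been obtained, by considerably longer arguments. We show here that the divergence itself follows from two direct applications of the variational principle, both involving only phonons of small momentum.

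Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, with $[a_k,a_l^\dagger]=\delta(k-l)$. The polaron with total momentum $P\in\R^3$ is described by the operator \cite{LLP}
\begin{equation}\label{def:H}
H_P=(P-P_f)^2+V+\N
\end{equation}
on $\F$. Here $\N=\int dk\,a_k^\dagger a_k$ counts the phonons, $P_f=\int dk\,k\,a_k^\dagger a_k$ is their momentum, and
\begin{equation}
V=-\int_{\R^3}dk\,g(k)\big(a_k+a_k^\dagger\big)\,,\qquad g(k)=\frac{\sqrt\alpha}{\sqrt2\,\pi|k|}\,.
\end{equation}
As usual, \eqref{def:H} is understood as a quadratic form. Let $\C$ be the set of vectors in the domain of $\N$ that contain only phonons with momenta in some bounded set, which may depend on the vector. Since $g$ is locally square integrable, the form is well defined on $\C$. It is bounded below and closable, and its closure defines $H_P$ \cite{LY,GW}. Thus $E_P=\infspec H_P$ is the infimum of $\langle\phi|H_P|\phi\rangle$ over normalized $\phi\in\C$.

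The reflection $k\mapsto-k$ shows that $E_{-P}=E_P$. The only other property of $E_P$ that we need is the classical inequality
\begin{equation}\label{gross}
E_P\geq E_0\qquad\text{for all $P\in\R^3$ and $\alpha>0$,}
\end{equation}
which goes back to Gross \cite{Gr}; see \cite{GL,LMM} for the present model.\footnote{This is a diamagnetic inequality, unrelated to strong coupling. Introduce an ultraviolet cutoff and pass to the Schr\"odinger representation of the field. There $e^{-t(V+\N)}$ and $e^{-ix\cdot P_f}$ preserve positivity, and $e^{-t(P-P_f)^2}$ is a Gaussian average over $x$ of $e^{ix\cdot P}e^{-ix\cdot P_f}$. Trotter's formula gives $|e^{-tH_P}\phi|\leq e^{-tH_0}|\phi|$, and hence \eqref{gross} for the cutoff energies. Their infimum over all cutoffs is $E_P$.}
The effective mass $m$ is given by
\begin{equation}
\frac1{2m}=\lim_{P\to0}\frac{E_P-E_0}{P^2}\,.
\end{equation}
We shall prove the following explicit form of the theorem of \cite{LS}.

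\begin{theorem}\label{main:thm}
For all $\alpha\geq1$ and $P\in\R^3$,
\begin{equation}\label{main}
0\leq E_P-E_0\leq 14\,\alpha^{-2/5}P^2\,.
\end{equation}
In particular $m\geq\alpha^{2/5}/28$, and therefore $\lim_{\alpha\to\infty}m=\infty$.
\end{theorem}

Landau and Pekar \cite{LP} predicted that $m$ grows like a specific multiple of $\alpha^4$. The proof of divergence in \cite{LS} gives no rate. It relies on the uniqueness and regularity of the minimizer of the Pekar functional \cite{Li}, and on an extension of the Lieb--Thomas energy bound \cite{LT} to perturbed Hamiltonians. My\'sliwy and Seiringer \cite{MS} simplified it for regular form factors, a class that excludes the Fr\"ohlich model. Betz and Polzer \cite{BP} obtained $m\geq c\,\alpha^{2/5}$ from a point process representation of the polaron path measure, together with the identification of $1/m$ with a diffusion constant. Path integral methods then led to the lower bounds $c\,\alpha^4/(\log\alpha)^6$ \cite{Se} and $c\,\alpha^4$ \cite{BMSV}. The Landau--Pekar formula was finally established by Brooks and Seiringer \cite{BS} (upper bound) and Brooks \cite{Br} (lower bound). Our exponent is that of \cite{BP}, and our contribution lies in the proof. It requires no information on the size of $E_0$, and not even the existence of a ground state.

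The idea is to let the phonons of small momentum, $|k|\leq K$, carry the whole momentum $P$. These modes should see the electron as a point charge. A classical point charge at rest produces the field $g(k)$, and one moving with small velocity $w$ produces
\begin{equation}\label{moving}
\frac{g(k)}{1-w\cdot k}\approx g(k)+(w\cdot k)\,g(k)\,.
\end{equation}
To leading order in $w$, the modes $|k|\leq K$ of this field have momentum $\frac23Dw$, where
\begin{equation}\label{def:D}
D=\int_{|k|\leq K}dk\,k^2g(k)^2=\frac{2\alpha K^3}{3\pi}\,.
\end{equation}
They thus behave like a mass $\frac23D$, which is large even for small $K$ once $\alpha$ is large enough. Accordingly, we take an almost minimizing state of $H_0$ and displace its field by the last term in \eqref{moving}, with $w=3P/(2D)$. Quantum fluctuations will cost an additional energy of order $K^2P^2$. Balancing $K^2$ against $1/D$ gives the exponent $2/5$. Reaching $\alpha^4$ would require the modes up to $K\sim\alpha$, which our estimate of the fluctuations does not control.

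Several ingredients have precedents. Displacing the field in $H_P$ goes back to Lee, Low and Pines \cite{LLP}, and the moving field \eqref{moving} is the standard semiclassical one \cite{LP,MS}. Trial states for $H_P$ are built from the ground state of $H_0$ in \cite{LS}, and in \cite{Br} by means of a unitary approximate boost, generated by a nonlinear function of the phonon positions. Closest to our choice is the work of Futakuchi \cite[Part~I]{Fu} on the Pauli--Fierz model, where a coherent displacement of low momentum photons is applied to the ground state, and the error is estimated with the pull-through formula and the analogue of \eqref{gross}. There the gain in energy comes from the vector potential in the kinetic term, a mechanism which, as noted in \cite{Fu}, is absent for the polaron. Here it comes from the large mean value of the field at small momenta, which is supplied by Lemma~\ref{lem1} below.

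The next section contains the complete proof.

\section{Proof of Theorem~\ref{main:thm}}

The first inequality in \eqref{main} is \eqref{gross}, so we only have to prove the second. All operator identities and inequalities below are meant as quadratic forms on $\C$. Fix $P\in\R^3$ and $K>0$, and with $D$ as in \eqref{def:D} let
\begin{equation}
u(k)=\frac3{2D}\,(P\cdot k)\,g(k)\quad\text{for $|k|\leq K$,}\qquad u(k)=0\quad\text{for $|k|>K$.}
\end{equation}
Since $\int_{|k|\leq K}dk\,k_ik_j\,g(k)^2=\delta_{ij}D/3$, we have
\begin{equation}\label{uprop}
2\int_{\R^3}dk\,k\,u(k)g(k)=P\,,\qquad \|u\|_2^2=\frac{3P^2}{4D}\,.
\end{equation}

For real $f\in L^2(\R^3)$ we write $a(f)=\int dk\,f(k)a_k$ and $\Phi(f)=a(f)+a^\dagger(f)$. The unitary operator $W=e^{a^\dagger(u)-a(u)}$ maps $\C$ onto itself and satisfies $W^{\mp1}a_kW^{\pm1}=a_k\pm u(k)$. Because $u$ is odd and $g$ is even, the integrals $\int k\,u^2$ and $\int gu$ vanish. This substitution therefore leaves $V$ unchanged, turns $P_f$ into $P_f\pm\Phi(ku)$, and turns $\N$ into $\N\pm\Phi(u)+\|u\|_2^2$. With $A=P-\Phi(ku)$, we get
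\begin{equation}
W^{\mp1}H_{\pm P}W^{\pm1}=(P_f\mp A)^2+V+\N\pm\Phi(u)+\|u\|_2^2\,.
\end{equation}
For either sign, the left side is bounded below by $E_{\pm P}=E_P$. In the average over the two signs the cross terms cancel, leaving
\begin{equation}\label{avg}
E_P\leq H_0+A^2+\|u\|_2^2\,.
\end{equation}

We estimate $A^2$ in terms of
\begin{equation}
\M=\int_{|k|\leq K}dk\,\big(a_k^\dagger-g(k)\big)\big(a_k-g(k)\big)\,,
\end{equation}
which counts the excitations of the modes $|k|\leq K$ above the field of a charge at rest. By the first identity in \eqref{uprop}, the components of $A$ are
\begin{equation}
A_j=-\big(b_j+b_j^\dagger\big)\,,\qquad b_j=\int_{|k|\leq K}dk\,k_ju(k)\big(a_k-g(k)\big)\,.
\end{equation}
We have $[b_j,b_j^\dagger]=\|k_ju\|_2^2$, and $b_j^\dagger b_j\leq\|k_ju\|_2^2\,\M$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{Abound}
A^2\leq2\sum_{j=1}^3\big(b_j^\dagger b_j+b_jb_j^\dagger\big)\leq K^2\|u\|_2^2\,(4\M+2)\,.
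\end{equation}
The operator $\M$, in turn, is controlled by the energy.

\begin{lemma}\label{lem1}
For all $\alpha>0$ and $K>0$,
\begin{equation}
\M\leq H_0-E_0+D\,.
\end{equation}
\end{lemma}

Before proving the lemma, let us see how it implies the theorem. Together with \eqref{avg} and \eqref{Abound}, it gives
\begin{equation}
E_P-E_0\leq\big(1+4K^2\|u\|_2^2\big)(H_0-E_0)+\|u\|_2^2\,\big(1+2K^2+4K^2D\big)\,.
\end{equation}
Keeping $P$ and $K$ fixed, we take the infimum of the expectation value over normalized vectors in $\C$. This removes the first term on the right. Inserting \eqref{uprop} and \eqref{def:D}, we arrive at
\begin{equation}
E_P-E_0\leq\left(3K^2+\frac{9\pi\,(1+2K^2)}{8\,\alpha K^3}\right)P^2\,.
\end{equation}
For $\alpha\geq1$ we choose $K=\alpha^{-1/5}\leq1$. The expression in parentheses is then at most $(3+27\pi/8)\,\alpha^{-2/5}<14\,\alpha^{-2/5}$, which is \eqref{main}.

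It remains to give the

\begin{proof}[Proof of Lemma~\ref{lem1}]
Separating the modes $|k|\leq K$ from the modes $|k|>K$, we write $\F=\F_<\otimes\F_>$ and $P_f=P_<+P_>$. Then, for $q\in\R^3$,
\begin{equation}\label{split}
H_q=(q-P_<-P_>)^2+\M+T\,,
\end{equation}
where
\begin{equation}
T=\int_{|k|>K}dk\,\Big(a_k^\dagger a_k-g(k)\big(a_k+a_k^\dagger\big)\Big)-\int_{|k|\leq K}dk\,g(k)^2
\end{equation}
involves only the factor $\F_>$.

Let $\eta\in\F_<$ be the normalized coherent state with $a_k\eta=g(k)\eta$ for $|k|\leq K$. It satisfies $\M\eta=0$ and, since $g$ is even,
\begin{equation}
\langle\eta|P_<|\eta\rangle=\int_{|k|\leq K}dk\,k\,g(k)^2=0\,,\qquad
\langle\eta|P_<^2|\eta\rangle=\int_{|k|\leq K}dk\,k^2g(k)^2=D\,.
\end{equation}
For $\psi\in\F_>\cap\C$ we use $\eta\otimes\psi$ as a trial state for $H_q$. Since $E_q\geq E_0$ by \eqref{gross}, this yields
\begin{equation}\label{fiber}
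\big\langle\psi\big|(q-P_>)^2+T\big|\psi\big\rangle\geq(E_0-D)\,\|\psi\|^2\qquad\text{for every $q\in\R^3$.}
\end{equation}

Now a vector $\phi\in\C$ is a sequence of functions $\phi_n(k_1,\dots,k_n)$ of the momenta $|k_i|\leq K$, with values in $\F_>\cap\C$ almost everywhere, and $P_<$ multiplies $\phi_n$ by $k_1+\dots+k_n$. We apply \eqref{fiber} with $\psi=\phi_n(k_1,\dots,k_n)$ and $q=-(k_1+\dots+k_n)$, integrate over the $k_i$, and sum over $n\geq0$. The result is
\begin{equation}
(P_<+P_>)^2+T\geq E_0-D\,.
\end{equation}
By \eqref{split} the left side equals $H_0-\M$. This proves the lemma, and with it Theorem~\ref{main:thm}.
\end{proof}

\end{document}
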